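\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmm}{Theorem}
\newtheorem*{expansion}{Expansion Theorem}
\newtheorem*{separator}{Separator Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Reach}{Reach}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\sd}{sd}

\title[Sparse graphs and asymptotic dimension]
{A sparse Rips complex and \\ its application to asymptotic dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

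\begin{document}

\begin{abstract}
We use the decomposition game of Guentner, Tessera and Yu to study sparse graphs. We prove that a class of graphs of polynomial expansion can have infinite asymptotic dimension, which answers a question of Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott. In fact, a bound on expansion forces finite asymptotic dimension only when the bound is constant. The same holds for a bound on the size of separators. Our examples do not even have finite decomposition complexity.
\end{abstract}

\maketitle

\section{Introduction}

We apply the notion of decomposition complexity, due to Guentner, Tessera and Yu \cite{GTY}, to a question in the structure theory of sparse graphs. Informally, a class of graphs is sparse if contracting subgraphs of small radius never produces a dense graph. It has finite asymptotic dimension if, at every scale, its members can be cut into bounded pieces using a fixed number of colors. Many of the best understood sparse classes have finite asymptotic dimension, and it has been asked whether sparsity, in a quantitative form, is the reason.

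We shall see that it is not. If the density of minors is allowed to tend to infinity with the radius, however slowly, then the asymptotic dimension can be infinite.

The rest of this introduction describes the question and our answer, then the stronger result from which the answer follows, and finally the plan of the paper.

\subsection*{Sparse graphs and asymptotic dimension}

A \emph{depth $\rho$ minor} of a finite graph $G$ is a simple graph obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $\rho$. Let $\nabla_\rho(G)$ be the largest ratio $|E(H)|/|V(H)|$ among such minors $H$. Following Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO}, a class of graphs has \emph{expansion at most $f$} if $\nabla_\rho(G)\le f(\rho)$ for all its members $G$ and all $\rho$. It has \emph{polynomial expansion} if $f$ can be taken to be a polynomial. For classes closed under subgraphs, Dvo\v{r}\'ak and Norin showed that this is equivalent to having balanced separators of size $O(n^{1-\varepsilon})$ for some $\varepsilon>0$, where $n$ is the number of vertices \cite{DN1}.

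Constant expansion means that some minor is excluded. Such classes have finite asymptotic dimension, by a theorem of Ostrovskii and Rosenthal \cite{OR}, and Bonamy, Bousquet, Esperet, Groenland, Liu, Pirot and Scott lowered the bound to two \cite{B+}. The latter authors asked whether polynomial expansion is enough for finite asymptotic dimension. Finiteness is known for graphs of polynomial growth \cite{P}, for intersection graphs of convex sets of bounded aspect ratio \cite{DN2}, and for intersection graphs of spheres \cite{DGHM}. Subdivided grids of increasing dimension form a sparse class of infinite asymptotic dimension, but their expansion is superpolynomial. We know of no earlier example of polynomial expansion. Our first result determines exactly which bounds are sufficient.

\begin{expansion}
Let $f:\N\to\N$ be non-decreasing, with $f\ge2$. Every class of graphs of expansion at most $f$ has finite asymptotic dimension if and only if $f$ is bounded. In particular, there is a class of polynomial expansion and infinite asymptotic dimension.
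\end{expansion}

A graph of treewidth $w$ has a balanced separator with at most $w+1$ vertices. Classes of bounded treewidth have asymptotic dimension at most one \cite{B+}, so our second result is also sharp.

\begin{separator}
Let $f:\N\to\N$ be non-decreasing and unbounded, with $f\ge2$. There is a class of graphs, closed under subgraphs and of infinite asymptotic dimension, in which every graph with $n$ vertices has treewidth at most $f(n)$.
\end{separator}

\subsection*{Graphs with infinite decomposition complexity}

Finite decomposition complexity is a generalization of finite asymptotic dimension defined by a game. One player repeatedly splits a space into two families of well separated pieces, at scales named by an opponent, and wins when the pieces become bounded. The \emph{straight} version, due to Dranishnikov and Zarichnyi \cite{DZ}, is more general still: the opponent must name all the scales in advance. Both theorems above follow from the next one, in which sparsity is measured by the strong coloring numbers of Kierstead and Yang \cite{KY}.

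\begin{thmm}
Let $f:\N\to\N$ be non-decreasing and unbounded. There is a class of graphs whose strong $\rho$-coloring numbers are at most $\max\{3,f(\rho)\}$ for all $\rho$, and which does not have straight finite decomposition complexity.
\end{thmm}

We borrow an idea from \cite{GTY}. It is to carry homological information through the game, one move at a time, using a Rips complex adapted to the scale of each move. There this proves vanishing theorems in $K$-theory. Here it shows that in a space with enough fillings, $n$ moves cannot overcome a simplex of dimension $2^n$. Our fillings resemble the \emph{scaled Rips complex} \cite[Appendix~A]{GTY}, whose new simplices are cones so tall that they preserve the separation of subsets. We need cones that also create no dense shallow minors. We obtain them by giving each vertex of the base its own height, much greater than all heights chosen before it.

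\subsection*{Organization and remarks}

Section~\ref{sec:def} contains the definitions. In Section~\ref{sec:width} we attach a width to a family of subsets, and determine how it changes during the game. Section~\ref{sec:main} states the two essential results, Theorems~\ref{thm:fill} and~\ref{thm:main}, and deduces the applications. Theorem~\ref{thm:main} is proved in Section~\ref{sec:obs}. Theorem~\ref{thm:fill} is proved in the appendix, which can be read immediately after Section~\ref{sec:def} and the statement of the theorem.

Some further debts should be recorded. Bounding coloring numbers by ordering geometric objects by size is a familiar device; see \cite{DMN}. Section~\ref{sec:width} is in the spirit of Gromov's homological study of fibers of maps \cite{G2}, and of Kropholler's theorem on hierarchically decomposable groups of type $FP_\infty$ \cite{K}. Finite decomposition complexity is already known to fail for expanders \cite{GTY} and for the first Grigorchuk group \cite{Gri}. The degrees of our graphs are unbounded, and we do not settle the question for graphs of bounded degree.

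\section{Decomposition complexity and sparsity}\label{sec:def}

Graphs are finite and simple unless we say otherwise, $|G|$ is the number of vertices of $G$, and $\N=\{0,1,\dots\}$. The vertex set of a connected graph carries the path metric. A class of graphs is regarded as the family of metric spaces formed by the components of its members.

\subsection{The decomposition game}

A family of metric spaces is \emph{bounded} if the diameters of its members have a common bound. An \emph{$r$-decomposition} of a metric space $Y$ is an expression $Y=Y^0\cup Y^1$, together with a partition of each $Y^\varepsilon$ into \emph{pieces} at pairwise distance at least $r$. We write $\X\xrightarrow{r}\Y$ if each member of $\X$ has an $r$-decomposition whose pieces belong to $\Y$.

In the game of \cite[Section~2]{GTY} we start with $\Y_0=\X$. In round $i$ the second player names $r_i$, and the first produces a family $\Y_i$ with $\Y_{i-1}\xrightarrow{r_i}\Y_i$. The family $\X$ has \emph{finite decomposition complexity} if the first player has a strategy that always leads to a bounded family.

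\begin{defn}[\cite{DZ}]
A family $\X$ has \emph{straight finite decomposition complexity} if for every sequence $r_1<r_2<\cdots$ there are $n\ge1$ and families
\begin{equation}\label{eq:play}
\X=\Y_0\xrightarrow{r_1}\Y_1\xrightarrow{r_2}\cdots\xrightarrow{r_n}\Y_n
\end{equation}
with $\Y_n$ bounded.
\end{defn}

Recall that $\X$ has \emph{asymptotic dimension} at most $d$ if, for every $r$, each member is a union $X^0\cup\dots\cup X^d$, where each $X^i$ is a union of pieces at pairwise distance at least $r$, and the family of all the pieces is bounded \cite{G1}.

\begin{lem}\label{lem:straight}
A family having finite decomposition complexity, or finite asymptotic dimension, has straight finite decomposition complexity.
\end{lem}

\begin{proof}
In the first case, play the winning strategy against the given sequence. In the second, choose $X^0,\dots,X^d$ for $r=r_{d+1}$. In round $i$, split $X^{i-1}\cup\dots\cup X^d$ into the pieces of $X^{i-1}$ and the single piece $X^i\cup\dots\cup X^d$. Leave the pieces already split off unchanged. After $d+1$ rounds the family is bounded.
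\end{proof}

\subsection{Coloring numbers}

An \emph{ordered graph} is a graph with a linear order on its vertices.

\begin{defn}
Let $u$ be a vertex of an ordered graph $G$. The set $\Reach_\rho(G,u)$ consists of the vertices $x<u$ joined to $u$ by a path with at most $\rho$ edges whose interior vertices are all greater than $u$. We put
\[
\col_\rho(G,u)=1+|\Reach_\rho(G,u)|,\qquad \col_\rho(G)=\max_u\col_\rho(G,u).
\]
\end{defn}

The \emph{strong $\rho$-coloring number} of a graph is the minimum of $\col_\rho$ over all orders. Our graphs will come with one order that serves for every $\rho$. Note that $\col_0(G)=1$, and that $\col_\rho$ does not increase on passing to a subgraph with the induced order. The following lemma is standard; see \cite{Z,GKRSS}.

\begin{lem}\label{lem:col}
For an ordered graph $G$ we have $\nabla_\rho(G)\le\col_{4\rho+1}(G)-1$, and the treewidth of $G$ is at most $\col_{|G|}(G)-1$.
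\end{lem}

\begin{proof}
Subgraphs of depth $\rho$ minors are depth $\rho$ minors. So for the first assertion it suffices to find, in each such minor, a vertex of degree less than $\col_{4\rho+1}(G)$. Among the contracted subgraphs, let $B$ be the one whose least vertex $u$ is greatest. If $B'$ is adjacent to $B$, there is a path in $B\cup B'$ of length at most $4\rho+1$ from $u$ to the least vertex of $B'$. The first vertex of this path that is less than $u$ lies in $B'\cap\Reach_{4\rho+1}(G,u)$. Different $B'$ give different vertices, as required.

For the second assertion, delete the vertices in decreasing order, each time making the neighbors of the deleted vertex pairwise adjacent. When $u$ is deleted its neighbors are the elements of $\Reach_{|G|}(G,u)$. Thus $G$ lies in a chordal graph whose cliques have at most $\col_{|G|}(G)$ vertices.
\end{proof}

\section{Permanence of width}\label{sec:width}

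We write $C(K)$ for the simplicial chain complex of $K$ with coefficients in $\mathbb Z/2$. It is always augmented, with the empty simplex in degree $-1$, and chain maps are always the identity in that degree. The full simplex on a finite set $J$ is denoted $\Delta_J$.

Throughout this section $X$ is a finite metric space, and $\Y=(Y_j)_{j\in J}$ is a finite indexed family of non-empty subsets of $X$. A \emph{complex in $X$} is a simplicial complex whose vertices are points of $X$. For a simplex $\sigma$ of such a complex put
\[
J_t(\sigma)=\{\,j\in J: d(v,Y_j)\le t\text{ for some vertex $v$ of $\sigma$}\,\}.
\]
This set increases with $\sigma$ and with $t$.

\begin{defn}
Let $m\ge1$. A complex $K$ in $X$ has \emph{width at most $m$ over $\Y$ at distance $t$} if there is a chain map $\varphi:C(K)\to C(\Delta_J)$ such that
\begin{enumerate}
\item $\varphi$ vanishes in all degrees $\ge m$;
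\item $\varphi(\sigma)\in C(\Delta_{J_t(\sigma)})$ for every simplex $\sigma$ of $K$.
\end{enumerate}
\end{defn}

One may think of $\varphi$ as a substitute for a map to the nerve of a cover of multiplicity $m$. Its advantage is that it extends over simplices of high dimension for free.

\begin{lem}[Transfer lemma]\label{lem:transfer}
Let $K$ have width at most $m$ over $\Y$ at distance $t$. Let $L$ be another complex in $X$, with $m$-skeleton $L^{(m)}$. Suppose $\iota:C(L^{(m)})\to C(K)$ is a chain map such that every vertex occurring in $\iota(\sigma)$ is within distance $D$ of a vertex of $\sigma$. Then $L$ has width at most $m$ over $\Y$ at distance $t+D$.
\end{lem}

\begin{proof}
Use $\varphi\iota$ on $L^{(m)}$, and zero on simplices of higher dimension. Since $\varphi\iota$ vanishes in degree $m$, this is a chain map. If $\tau$ occurs in $\iota(\sigma)$ then $J_t(\tau)\subset J_{t+D}(\sigma)$, which gives (2).
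\end{proof}

\begin{lem}[Decomposition lemma]\label{lem:dec}
Let $K$ have width at most $m$ over $\Y$ at distance $t$, and let its simplices have diameter at most $\mu$. Choose an $r$-decomposition of each $Y_j$, where $r>2t+\mu$. Let $\Y'$ be the family of all the resulting non-empty pieces. Then $K$ has width at most $2m$ over $\Y'$ at distance $t$.
\end{lem}

\begin{proof}
Let $J'$ be the disjoint union, over $j\in J$ and $\varepsilon\in\{0,1\}$, of the sets of non-empty pieces of $Y_j^\varepsilon$. Let $p:J'\to J$ be the projection. For each non-empty simplex $\sigma$ of $K$, the map $p$ sends $J'_t(\sigma)$ onto $J_t(\sigma)$. Two pieces in $J'_t(\sigma)$ are at distance at most $2t+\mu<r$. So $J'_t(\sigma)$ contains at most one piece of each $Y_j^\varepsilon$, and $p$ is at most two-to-one on it.

Let $F(\sigma)$ be the complex of subsets of $J_t(\sigma)$ with at most $m$ elements. By hypothesis $\varphi(\sigma)\in C(F(\sigma))$. Let $E(\sigma)$ be the complex of subsets $\tau$ of $J'_t(\sigma)$ with $|p(\tau)|\le m$. It increases with $\sigma$, and its simplices have at most $2m$ vertices. Any section $q:J_t(\sigma)\to J'_t(\sigma)$ of $p$ is a simplicial map $F(\sigma)\to E(\sigma)$. Moreover $qp$ is contiguous to the identity of $E(\sigma)$, since $\tau\cup qp(\tau)$ and $\tau$ have the same image under $p$. Hence
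\[
p_*:C(E(\sigma))\to C(F(\sigma))
\]
is surjective and induces an isomorphism on homology. Its kernel is therefore acyclic.

We construct a chain map $\varphi'$ with $\varphi'(\sigma)\in C(E(\sigma))$ and $p_*\varphi'=\varphi$, by induction on $\dim\sigma$. Suppose $\varphi'$ is defined on the proper faces of $\sigma$. Choose $c\in C(E(\sigma))$ with $p_*c=\varphi(\sigma)$. Then $\partial c-\varphi'(\partial\sigma)$ is a cycle in the kernel of $p_*$, so it equals $\partial e$ for some $e$ in that kernel. Put $\varphi'(\sigma)=c-e$. As $E(\sigma)$ has dimension less than $2m$, the map $\varphi'$ vanishes in degrees $\ge 2m$.
\end{proof}

The lower bound for width is a form of Sperner's lemma.

\begin{lem}[Simplex lemma]\label{lem:simplex}
Let $T$ be a complex in $X$ which is a triangulation of the simplex $\Delta^N$, $N\ge1$. Suppose that for each $j\in J$ there is a facet of $\Delta^N$ containing no vertex of $T$ within distance $t$ of $Y_j$. Then $T$ does not have width at most $N$ over $\Y$ at distance $t$.
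\end{lem}

\begin{proof}
Suppose that $\varphi$ exists. Let $\ell(j)$ be the vertex of $\Delta^N$ opposite a facet as in the statement. Let $\sd:C(\Delta^N)\to C(T)$ be the subdivision chain map, and put $\psi=\ell_*\,\varphi\,\sd$.

Let $F$ be a face of $\Delta^N$, let $\sigma$ be a simplex of $T$ in $F$, and let $j\in J_t(\sigma)$. Some vertex of $\sigma$ lies outside the facet opposite $\ell(j)$, so $\ell(j)$ is a vertex of $F$. Thus $\psi(F)$ is a chain of degree $\dim F$ in $F$, and is either $0$ or $F$. By induction on dimension, starting from the empty simplex, we have $\partial\psi(F)=\psi(\partial F)=\partial F\ne0$, and so $\psi(F)=F$. But $\psi(\Delta^N)=0$, because $\varphi$ vanishes in degree $N$.
\end{proof}

\section{Decomposition complexity and expansion}\label{sec:main}

\subsection{Two main results}

The \emph{clique complex} $\Cl(G)$ of a graph $G$ has the complete subgraphs of $G$ as its simplices. For connected $G$ it is the Rips complex at scale one. Our first result stretches a graph by a factor $s$ and then fills in its simplices again, up to dimension $d$. The cost in sparsity is a factor that depends only on $d$.

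\begin{thm}[Filling Theorem]\label{thm:fill}
Let $g:\N\to\N$ be non-decreasing and unbounded, with $g\ge1$. Let $G$ be a connected ordered graph, let $d,s\ge1$ be integers, and let $K$ be a subcomplex of $\Cl(G)$ of dimension at most $d$. There is a connected ordered graph $G'$, with $V(G)\subset V(G')$, having the following properties.
\begin{enumerate}
\item $d_{G'}=s\,d_G$ on $V(G)$.
\item For every $\rho$,
\[
\col_\rho(G')\le3^d\max\{\,\col_{\lfloor\rho/s\rfloor}(G),\,4g(\rho)\,\}.
\]
If $d=1$ then also $\col_\rho(G')\le\max\{3,\col_{\lfloor\rho/s\rfloor}(G)\}$.
\item There is a chain map $\iota:C(K)\to C(\Cl(G'))$ such that every vertex occurring in $\iota(\sigma)$ is within distance $4^ds$, in $G'$, of each vertex of $\sigma$.
\end{enumerate}
\end{thm}

Our second result is the precise form of the last theorem in the introduction.

\begin{thm}[Obstruction Theorem]\label{thm:main}
Let $f:\N\to\N$ be non-decreasing and unbounded. There is a countable class $\GG$ of connected ordered graphs such that
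\begin{enumerate}
\item $\col_\rho(G)\le\max\{3,f(\rho)\}$ for all $G\in\GG$ and all $\rho$;
\item $\GG$ does not have straight finite decomposition complexity.
\end{enumerate}
\end{thm}

The constant $3$ cannot be lowered, since a graph with $\col_1\le2$ is a forest. We now assume Theorem~\ref{thm:main} and derive its consequences.

\subsection{Application to expansion}

The next theorem contains the Expansion Theorem.

\begin{thm}
For a non-decreasing function $f:\N\to\N$ with $f\ge2$, the following are equivalent:
\begin{enumerate}
\item $f$ is bounded;
\item every class of expansion at most $f$ has asymptotic dimension at most two;
\item every such class has finite asymptotic dimension;
\item every such class has straight finite decomposition complexity.
\end{enumerate}
\end{thm}

\begin{proof}
If $f\le c$, then no graph in a class of expansion at most $f$ has the complete graph on $2c+2$ vertices as a minor. A class excluding a fixed minor has asymptotic dimension at most two \cite{B+}. Thus (1) implies (2). Clearly (2) implies (3), and (3) implies (4) by Lemma~\ref{lem:straight}.

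If $f$ is unbounded, apply Theorem~\ref{thm:main} to the function $\rho\mapsto1+f(\lfloor\rho/4\rfloor)$, which is at least $3$. By Lemma~\ref{lem:col} the resulting class has expansion at most $f$. So (4) fails.
\end{proof}

\subsection{Application to separators}

\begin{proof}[Proof of the Separator Theorem]
Apply Theorem~\ref{thm:main} to $1+f$, and take all subgraphs of members of $\GG$. Such a graph $H$ with $n$ vertices has $\col_n(H)\le1+f(n)$. By Lemma~\ref{lem:col} its treewidth is at most $f(n)$. The class contains $\GG$, so it has infinite asymptotic dimension by Lemma~\ref{lem:straight}.
\end{proof}

The examples can also be collected into one space.

\begin{cor}
For $f$ as in Theorem~\ref{thm:main} there is an infinite, connected, locally finite graph without straight finite decomposition complexity, all of whose finite subgraphs have strong $\rho$-coloring number at most $\max\{3,f(\rho)\}$ for all $\rho$.
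\end{cor}

\begin{proof}
Enumerate $\GG$, and join the least vertex of its $k$th member to the $k$th vertex of a ray. Order the ray first, and then the members of $\GG$ one after another. A vertex of the ray, or the least vertex of a member of $\GG$, reaches at most one vertex. All other vertices reach only what they reached before. Each member of $\GG$ is isometrically embedded, so decompositions of the whole graph restrict to decompositions of $\GG$.
\end{proof}

\section{Obstruction theorem}\label{sec:obs}

This section contains the proof of Theorem~\ref{thm:main}. We begin with an outline. By Lemma~\ref{lem:dec}, a move in the game at most doubles the width. By Lemma~\ref{lem:transfer}, passing to a larger scale before move $i$ requires fillings only up to dimension $2^{i-1}$. We shall therefore build graphs that are filled up to dimension $2^{i-1}$ at the $i$th scale, and that contain a finely triangulated simplex of dimension $2^n$ at the top scale. After $n$ moves the width is at most $2^n$, which Lemma~\ref{lem:simplex} rules out if the pieces are bounded. The graphs remain sparse because fillings of high dimension are visible only to very long paths.

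\subsection{The construction}

Given $f$, put
\[
g(\rho)=\max\{\,1,\lfloor\tfrac12\sqrt{f(\rho)}\rfloor\,\}.
\]
This function is non-decreasing and unbounded, and $4g(\rho)^2\le f(\rho)$ whenever $g(\rho)>1$. All applications of Theorem~\ref{thm:fill} below use this $g$. For $i\ge1$ choose an integer $s_i\ge1$ with
\begin{equation}\label{eq:si}
g(s_i)\ge3^{2^{i+1}}.
\end{equation}
Set $S_0=1$ and $t_0=0$, and for $i\ge1$ set
\[
m_i=2^{i-1},\qquad S_i=s_1\cdots s_i,\qquad t_i=t_{i-1}+4^{m_i}S_i,\qquad r_i=2t_i+S_i+1.
\]
The increasing sequence $(r_i)$ depends only on $f$.

For integers $n,M\ge1$ we now define a graph $X(n,M)$. Put
\[
N=2^n=m_{n+1},\qquad W=M+2t_n+2\cdot4^N.
\]
The facets of $\Delta^N$ have no common point. By compactness, the Euclidean diameter of a set meeting all of them is bounded away from zero. So a sufficiently fine triangulation $T$ of $\Delta^N$ has the following property:
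\begin{equation}\label{eq:T}
\text{no set of vertices of diameter at most $W$ in $T^{(1)}$ meets every facet.}
\end{equation}
Order the graph $T^{(1)}$ arbitrarily, and choose $s_*\ge1$ with $g(s_*)\ge|T^{(1)}|$.

Let $X_n$ be the graph given by Theorem~\ref{thm:fill} for $G=T^{(1)}$, $K=T$, $d=N$ and $s=s_*$. For $i=n,\dots,1$ in turn, let $X_{i-1}$ be the graph given by the same theorem for
\[
G=X_i,\qquad K=\Cl(X_i)^{(m_i)},\qquad d=m_i,\qquad s=s_i.
\]
We put $X(n,M)=X_0$, and let $\GG$ be the class of all the $X(n,M)$.

The vertex sets of $T,X_n,\dots,X_0$ are nested. The metric of $X_0$ restricts to $S_i\,d_{X_i}$ on $V(X_i)$. It restricts to $S_*\,d_{T^{(1)}}$ on $V(T)$, where $S_*=S_ns_*$.

\subsection{Sparsity}

We prove assertion (1). If $\rho<s_1$ then $\col_\rho(X_0)\le3$, by the case $d=1$ of Theorem~\ref{thm:fill}(2).

Suppose that $\rho\ge s_1$. Let $j$ be the largest index in $\{1,\dots,n\}$ with $S_j\le\rho$. Write $\rho_i=\lfloor\rho/S_i\rfloor$, so that $\rho_i=\lfloor\rho_{i-1}/s_i\rfloor$. Since $g$ is non-decreasing, Theorem~\ref{thm:fill}(2) gives
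\begin{equation}\label{eq:rec}
\col_{\rho_{i-1}}(X_{i-1})\le3^{m_i}\max\{\,\col_{\rho_i}(X_i),\,4g(\rho)\,\}\qquad(1\le i\le n).
\end{equation}
We claim that
\[
\col_{\rho_j}(X_j)\le3^{m_{j+1}}\cdot4g(\rho).
\]
If $j<n$, this follows from \eqref{eq:rec}, since $\rho_{j+1}=0$. If $j=n$, consider $\col_{\lfloor\rho_n/s_*\rfloor}(T^{(1)})$. It equals $1$ when $\rho_n<s_*$, and otherwise is at most $|T^{(1)}|\le g(s_*)\le g(\rho)$. So the claim follows from Theorem~\ref{thm:fill}(2) in this case too.

Now apply \eqref{eq:rec} for $i=j,\dots,1$. We have $m_1+\dots+m_{j+1}<2^{j+1}$ and $\rho\ge s_j$. Hence \eqref{eq:si} gives $g(\rho)>1$ and
\[
\col_\rho(X_0)\le3^{2^{j+1}}\cdot4g(\rho)\le4g(\rho)^2\le f(\rho).
\]

\subsection{Playing the game}

We prove assertion (2). Suppose that for the sequence $(r_i)$ there are decompositions \eqref{eq:play} of $\GG$, of length $n$, whose final pieces have diameter at most an integer $M\ge1$. Restrict them to the member $X=X(n,M)$. We obtain finite indexed families
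\[
\Y_0=\{X\},\ \Y_1,\ \dots,\ \Y_n
\]
of non-empty subsets of $X$. Each $\Y_i$ consists of the pieces of $r_i$-decompositions of the members of $\Y_{i-1}$, and the members of $\Y_n$ have diameter at most $M$. All distances from now on are measured in $X$.

We claim that for $0\le i\le n$ the complex $\Cl(X_i)$ has width at most $2^i$ over $\Y_i$ at distance $t_i$. For $i=0$, send every vertex to the single index of $\Y_0$, and every simplex of positive dimension to zero.

Assume the claim for $i-1$. Theorem~\ref{thm:fill}(3) provides a chain map from the $m_i$-skeleton of $\Cl(X_i)$ to $\Cl(X_{i-1})$. It satisfies the hypothesis of Lemma~\ref{lem:transfer} with $m=m_i$ and $D=4^{m_i}s_iS_{i-1}=4^{m_i}S_i$. So $\Cl(X_i)$ has width at most $2^{i-1}$ over $\Y_{i-1}$ at distance $t_i$. Its simplices have diameter at most $S_i$, and $r_i>2t_i+S_i$. Lemma~\ref{lem:dec} now gives the claim for $i$.

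Apply Lemma~\ref{lem:transfer} once more, to the chain map from $T$ to $\Cl(X_n)$. It shows that $T$ has width at most $N$ over $\Y_n$ at distance $t=t_n+4^NS_*$.

On the other hand, two vertices of $T$ within distance $t$ of the same member of $\Y_n$ are at distance at most $2t+M$ in $X$. Their distance in $T^{(1)}$ is therefore at most $(2t+M)/S_*\le W$. By \eqref{eq:T}, the set of vertices within distance $t$ of a given member misses some facet. This contradicts Lemma~\ref{lem:simplex}, and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

\subsection{Bounded degree}

The cones in the appendix have vertices of very large degree, and our estimates depend on this: adjacent vertices of the base must have very different heights. The following case of the question of \cite{B+}, which includes Cayley graphs, is not addressed by our method.

\begin{que}
Does every class of graphs of bounded degree and polynomial expansion have finite asymptotic dimension? Does it have finite decomposition complexity?
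\end{que}

\subsection{Fragility}

Dvo\v{r}\'ak conjectured that classes of polynomial expansion are fractionally treewidth-fragile, and proved this for classes of bounded degree \cite{D}. Fragility is a relative of Property $A$: it asks for a random deletion, unlikely to affect any given vertex, that leaves bounded treewidth. Our obstruction is homological and concerns exact decompositions. It does not decide this conjecture.

\appendix

\section{A sparse variation on the Rips complex}

Here we prove Theorem~\ref{thm:fill}. The graph $G'$ is obtained by subdividing $G$ and then attaching one cone for each simplex of $K$ of dimension at least two. The function $g$ is fixed throughout.

\subsection{Subdivision}

Let $G^{[s]}$ be the result of replacing each edge of $G$ by a path of length $s$. Order it by listing the vertices of $G$ first, in their given order. Then list the interior vertices of the new paths, one path at a time, from one end to the other.

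\begin{lem}[Subdivision lemma]\label{lem:sub}
We have $\col_\rho(G^{[s]})\le\max\{3,\col_{\lfloor\rho/s\rfloor}(G)\}$.
\end{lem}

\begin{proof}
An interior vertex of a new path can reach only its predecessor on that path and the far end of the path. A vertex of $G$ can reach only vertices of $G$, and it does so along subdivisions of paths of length at most $\lfloor\rho/s\rfloor$ in $G$.
\end{proof}

\subsection{The cone}

Let $G$ be a connected ordered graph. Let $A$ be a connected subgraph, with vertices $v_0<v_1<\dots<v_m$, where $m\ge1$. Choose integers $|G|\le R_1<\dots<R_m$ in succession so that, with $n_0=1$ and $n_i=R_1\cdots R_i$,
\begin{equation}\label{eq:R}
g(R_i)\ge|G|+n_1+\dots+n_{i-1}\qquad(1\le i\le m).
\end{equation}
Put $R_{m+1}=\infty$.

The \emph{cells over $v_i$} are the pairs $(v_i,a)$ with $0\le a<n_i$. To each we assign the interval
\[
I(v_i,a)=[\,a/n_i,\ (a+1)/n_i\,].
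\]
We identify $(v_i,0)$ with $v_i$. In particular $v_0$ is the only cell over $v_0$, and $I(v_0)=[0,1]$.

\begin{defn}
The \emph{cone} $\widehat A$ is the graph whose vertices are the cells, with edges of two kinds.
\begin{enumerate}
\item Distinct cells $(v,a)$ and $(w,b)$ are adjacent if their intervals meet and either $v=w$ or $vw$ is an edge of $A$.
\item The vertex $v_0$ is adjacent to each top cell $(v_i,n_i-1)$, $i\ge1$.
\end{enumerate}
An edge of the second kind that is not also of the first kind is called \emph{special}.
\end{defn}

The cone contains $A$. Let $G^+=G\cup\widehat A$. We call the vertices of $G$ \emph{old}, and the remaining vertices \emph{new}. Define $\pi:V(G^+)\to V(G)$ by $\pi(v,a)=v$ on cells, and by the identity on old vertices. Order $G^+$ first by the value of $\pi$ and then by $a$. For an old vertex $v$ outside $A$ put $I(v)=\{0\}$.

With these conventions, the ends of a non-special edge of $G^+$ have intersecting intervals, and their images under $\pi$ are equal or adjacent in $G$.

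\begin{lem}[Geometry of the cone]\label{lem:geom}
\leavevmode
\begin{enumerate}
\item A path in $G^+$ between two old vertices that uses a special edge has length at least $R_1$.
\item The inclusion of $G$ in $G^+$ is isometric.
\item $\diam\widehat A\le2\diam A$, each graph having its own path metric.
\item Every cycle in $C(\Cl(A))$ is a boundary in $C(\Cl(\widehat A))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The path contains a subpath $v_0,c_1,\dots,c_k,y$, in which $c_1$ is a top cell, all the $c_l$ are new, and $y\ne v_0$ is an old vertex of $A$. The intervals of $c_1,\dots,c_k,y$ have length at most $1/R_1$, and consecutive ones meet. The first contains $1$ and the last contains $0$. So $k+1\ge R_1$.

(2) A shortest path between old vertices has length less than $|G|\le R_1$. By (1) it uses no special edge, so it projects under $\pi$ to a walk in $G$ that is no longer.

(3) Given a cell $(w,b)$, fix $t\in I(w,b)$ and a shortest path in $A$ from $w$ to $v_0$. Over each subsequent vertex of this path choose a cell whose interval contains $t$. This gives a path in $\widehat A$ from $(w,b)$ to $v_0$ of length at most $\diam A$.

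(4) For $0\le k<n_m$, let $p_k(v)$ be the cell over $v$ whose interval contains $[k/n_m,(k+1)/n_m]$. It exists because each $n_i$ divides $n_m$. Each $p_k$ is a simplicial map $\Cl(A)\to\Cl(\widehat A)$, and $p_0$ is the inclusion. If $\sigma$ is a clique of $A$ and $k\ge1$, then all cells in $p_{k-1}(\sigma)\cup p_k(\sigma)$ have $k/n_m$ in their intervals, so they form a clique. Thus $p_{k-1}$ and $p_k$ are contiguous. The last map takes its values among $v_0$ and the top cells, so it is contiguous to the constant map at $v_0$. Hence the inclusion is null-homotopic.
\end{proof}

\subsection{Coloring numbers of the cone}

A short path among the cells over later vertices hardly changes height, when height is measured in the units of an earlier vertex. The next lemma makes this precise.

\begin{lem}[Height lemma]\label{lem:height}
Let $1\le i\le m$ and $1\le\rho<R_{i+1}$, and let $u$ be a vertex of $G^+$.
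\begin{enumerate}
\item $\Reach_\rho(G^+,u)$ contains at most three cells over $v_i$.
\item If $u$ is old, it contains no new cell over $v_i$.
\item If $\pi(u)=v_i$, it contains at most one cell over $v_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=(v_i,a)$ belong to $\Reach_\rho(G^+,u)$, and let $P$ be a path from $u$ to $x$ as in the definition. Since $v_0<x<u$, the path avoids $v_0$ and has no special edge. So consecutive vertices of $P$ have intersecting intervals. Note also that every vertex $y$ with $\pi(y)>v_i$ has an interval of length less than $1/(\rho n_i)$, because $R_{i+1}>\rho$.

Suppose first that $\pi(u)>v_i$. There are at most $\rho$ vertices of $P$ other than $x$, and all project to vertices greater than $v_i$. The union of their intervals is an interval of length less than $1/n_i$. It contains $t=\min I(u)$ and meets $I(x)$. So $I(x)$ meets $(t-1/n_i,\,t+1/n_i)$, which leaves at most three values of $a$. If $u$ is old then $t=0$, which forces $a=0$.

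Suppose next that $\pi(u)=v_i$. Then $u=(v_i,b)$ with $b>a$; in particular $u$ is new. If $a\le b-2$, the intervals of the interior vertices of $P$ must cover the interior of $I(v_i,b-1)$. These vertices are greater than $u$. Those over $v_i$ miss that open interval, and the others have intervals of total length less than $1/n_i$. This is impossible, so $a=b-1$.
\end{proof}

\begin{lem}[Coning lemma]\label{lem:cone}
If $\rho\ge R_1$, then $\col_\rho(G^+)\le4g(\rho)$. If $\rho<R_1$, then
\[
\col_\rho(G^+,u)\le
\begin{cases}
\col_\rho(G,u)&\text{if $u$ is old,}\\
3\col_\rho(G,\pi(u))&\text{if $u$ is new.}
\end{cases}
\]
\end{lem}

\begin{proof}
Suppose $\rho\ge R_1$, and let $j$ be the largest index with $R_j\le\rho$. By \eqref{eq:R}, the old vertices and the cells over $v_1,\dots,v_{j-1}$ number at most $g(\rho)$ in total. By Lemma~\ref{lem:height}, any vertex reaches at most three cells over each of $v_j,\dots,v_m$. Since $m<|G|\le g(\rho)$, we obtain
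\[
\col_\rho(G^+)\le1+g(\rho)+3m\le4g(\rho).
\]

The case $\rho=0$ is trivial, so suppose $1\le\rho<R_1$. Then Lemma~\ref{lem:height} applies to every $i$. Let $P$ be a path showing that $x\in\Reach_\rho(G^+,u)$. If $P$ has no special edge, its projection is a walk in $G$ from $\pi(u)$ to $\pi(x)$, all of whose vertices but the last are at least $\pi(u)$. Starting from its last visit to $\pi(u)$ and removing loops, we see that in this case
\begin{equation}\label{eq:proj}
\pi(x)=\pi(u)\quad\text{or}\quad\pi(x)\in\Reach_\rho(G,\pi(u)).
\end{equation}

Let $u$ be old. Then $x$ is old by Lemma~\ref{lem:height}(2), and $P$ has no special edge by Lemma~\ref{lem:geom}(1). So $x\in\Reach_\rho(G,u)$ by \eqref{eq:proj}.

Let $u$ be new, so that $v_0<u$. Either $x=v_0$, or $P$ avoids $v_0$ and \eqref{eq:proj} holds. By Lemma~\ref{lem:height}, there is at most one choice of $x$ over $\pi(u)$, and there are at most three over each element of $\Reach_\rho(G,\pi(u))$. Hence
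\[
|\Reach_\rho(G^+,u)|\le3\,|\Reach_\rho(G,\pi(u))|+2,
\]
which is the required inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fill}}

We start with $G^{[s]}$ and treat the simplices $\sigma$ of $K$ one at a time, in order of increasing dimension. For each $\sigma$ we define a connected subgraph $A_\sigma$ of the current graph, containing $A_\tau$ for every face $\tau$ of $\sigma$. We also define a chain $\iota(\sigma)\in C(\Cl(A_\sigma))$ with $\partial\iota(\sigma)=\iota(\partial\sigma)$.

For a vertex $v$, let $A_v=\{v\}$ and $\iota(v)=v$. For an edge $\sigma$, let $A_\sigma$ be the corresponding path of length $s$, and let $\iota(\sigma)$ be the sum of its edges.

Now let $\dim\sigma=k\ge2$. Let $B_\sigma$ be the union of the $A_\tau$ over the facets $\tau$ of $\sigma$. Any two facets share a vertex, so $B_\sigma$ is connected, and its diameter is at most twice the largest diameter of these $A_\tau$. Attach the cone over $B_\sigma$ to the current ordered graph, and put $A_\sigma=\widehat{B_\sigma}$. By Lemma~\ref{lem:geom}(4), the cycle $\iota(\partial\sigma)$ is the boundary of a chain $\iota(\sigma)$ in $\Cl(A_\sigma)$. Let $G'$ be the graph obtained when all simplices have been treated.

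Assertion (1) follows from Lemma~\ref{lem:geom}(2). By Lemma~\ref{lem:geom}(3) and induction, $\diam A_\sigma\le4^{k-1}s$ whenever $\dim\sigma=k\ge1$. Since $A_\sigma$ contains the vertices of $\sigma$, this proves (3).

It remains to prove (2). Say that the vertices of $G^{[s]}$ have \emph{generation} $0$, and that the new vertices of the cone attached for a $k$-simplex have generation $k-1$. If $\dim\sigma=k\ge2$, then all vertices of $B_\sigma$ have generation at most $k-2$. Fix $\rho$, and put
\[
\beta=\max\{\,\col_{\lfloor\rho/s\rfloor}(G),\,4g(\rho)\,\}.
\]
We claim that at every stage, each vertex $u$ of generation $e$ satisfies $\col_\rho(\,\cdot\,,u)\le3^e\beta$. This holds for $G^{[s]}$ by Lemma~\ref{lem:sub}, since $\beta\ge4$. It is preserved when a cone is attached, in either case of Lemma~\ref{lem:cone}. All generations are less than $d$, so $\col_\rho(G')\le3^d\beta$. Finally, if $d=1$ then no cone is attached, and Lemma~\ref{lem:sub} gives the second inequality in (2). \qed

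\end{document}
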